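# Long Plane Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *longest plane matching* problem asks for a noncrossing perfect matching of maximum total length on a given planar point set. In 1993, Alon, Rajagopalan, and Suri found a $2/\pi$-approximation, and this has remained the best known factor. Their analysis compares with the longest matching that may have crossings, and under that comparison $2/\pi$ is optimal.

We compare with the plane optimum instead, as Cabello, Hoffmann, Klost, Mulzer, and Tkadlec did for trees, and obtain three results. First, the barrier can be broken: a polynomial-time algorithm achieves the factor $2/\pi+c$ on all point sets, for an absolute constant $c>0$. Second, there is a polynomial-time approximation scheme for a class of inputs that contains all dense point sets and, with high probability, random ones. It treats a constant number of convex cells as if each were one-dimensional. Third, on general point sets even $n/8$ such cells may not suffice.

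## 1 Introduction

Many problems in geometric network design ask for a graph of a prescribed type on a planar point set that optimizes the total edge length. A shortest matching, path, or tree has no crossings, since removing a crossing makes it shorter. When the length is to be maximized, the same exchange works against us, and planarity becomes the main difficulty.

Alon, Rajagopalan, and Suri [4] began the study of this conflict for matchings, Hamiltonian paths, and spanning trees. They conjectured that the three problems are NP-hard and gave approximation factors $2/\pi$, $1/\pi$, and $1/2$, respectively. The problems are listed in the surveys of Eppstein [10] and Mitchell [12]. For paths, Dumitrescu and Tóth [8] improved the factor to $2/(\pi+1)$. For trees, a series of papers, including [8, 6], led to the factor $0.546$ of Cabello et al. [7]. That paper averages over a few simple candidate trees, edge by edge, and uses the planarity of the optimum to restrict its edges. It also shows how useful *flat* point sets are, where lengths can be read off from one coordinate.

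**Longest plane matchings.** The algorithm of Alon et al. halves the point set by a line and matches the two halves without crossings. For a random direction, this recovers a $2/\pi$ fraction of *every* matching, plane or not. On equally spaced points of a circle, no plane matching does asymptotically better against the crossing optimum [4]. Any improvement must therefore exploit that the optimum is plane. We know of none; see [5, 6] for recent accounts of the area. If the matching need not be perfect, the problem is an instance of maximum weight independent set of segments. For this, Adamaszek, Har-Peled, and Wiese [2] give an approximation scheme, but it takes quasi-polynomial time.

**Our results.** Let $\mathcal P$ be a set of $n$ points, $n$ even, with no three collinear. Let $\mathrm{OPT}$ be the maximum length of a plane matching on $\mathcal P$, perfect or not. Our algorithms return perfect matchings, so the guarantees hold for both versions of the problem.

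First, we show that $2/\pi$ is not the limit for polynomial-time algorithms.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every $\mathcal P$, a plane perfect matching of length at least $(2/\pi+c)\cdot\mathrm{OPT}$ can be computed in $O(n^5)$ time.*

The algorithm halves $\mathcal P$ by circles as well as by lines. The analysis shows that a plane optimum that defeats all lines must resemble a star, and then a circle succeeds.

Second, we get arbitrarily close to the optimum if the points do not concentrate. We call $\mathcal P$ *$\kappa$-diffuse* if it lies in the unit disk and every disk of radius $r\ge n^{-1/4}$ contains at most $\kappa r^2n$ of its points.

**Theorem 2.** *For $\varepsilon>0$ and a $\kappa$-diffuse set $\mathcal P$, a plane perfect matching of length at least $(1-\varepsilon)\cdot\mathrm{OPT}$ can be computed in $f(\varepsilon,\kappa)\cdot n^3$ time, for a computable function $f$.*

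This covers the *dense* sets [9], whose largest and smallest distances have ratio at most $\alpha\sqrt n$ for some $\alpha\ge1$. After scaling, they are $9\alpha^2$-diffuse by a packing argument. By a Chernoff bound, the theorem also applies with high probability to independent random points in the unit disk with bounded densities.

The algorithm searches over *cell systems*, defined below. Third, we use an almost flat point set to show that this method needs some assumption on the input.

**Theorem 3.** *For every $n$ divisible by $6$, there is a set of $n$ points on which every cell system with at most $n/8$ cells has value at most $0.9996\cdot\mathrm{OPT}$.*

These results do not determine the approximability of the general problem. We have no approximation scheme for all point sets, and our compactness proof of Theorem 1 gives no numerical value for $c$.

**Preliminaries and Notation.** We work on a real RAM. We write $\|pq\|$ for distances and $|M|$ for the total length of a matching $M$. Two segments *cross* if they are not parallel and share a point interior to both. For a finite set $Q$ and $\varphi:Q\to\mathbb R$, let
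$$\operatorname{dev}_Q(\varphi)=\min_{t}\sum_{p\in Q}|\varphi(p)-t| .$$
The minimum is attained at any median $t$. It equals the sum of the $\lfloor|Q|/2\rfloor$ largest values minus the sum of the $\lfloor|Q|/2\rfloor$ smallest ones. For a median $t$ and any matching $M$ on $Q$,
$$\operatorname{dev}_Q(\varphi)\ \ge\sum_{pq\in M}\bigl(|\varphi(p)-t|+|\varphi(q)-t|\bigr)=\sum_{pq\in M}\bigl(|\varphi(p)-\varphi(q)|+2d_{pq}\bigr),\tag{1}$$
where $d_{pq}$ is the distance from $t$ to the interval between $\varphi(p)$ and $\varphi(q)$.

The next lemma combines the standard uncrossing argument with the easy direction of Kantorovich duality. For linear $\varphi$, it underlies the algorithm of [4].

**Lemma 4.** *Let $Q\subseteq\mathcal P$ have even size, and let $\varphi$ be $1$-Lipschitz. Split $Q$ into halves according to the value of $\varphi$. A shortest perfect matching between the halves is plane and has length at least $\operatorname{dev}_Q(\varphi)$.*

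*Proof.* If two edges crossed, exchanging their endpoints in one half would give a shorter matching. An edge from $p$ in the upper half to $q$ in the lower half has length at least $\varphi(p)-\varphi(q)$, and these terms sum to $\operatorname{dev}_Q(\varphi)$. ∎

The Hungarian method finds this matching in $O(|Q|^3)$ time.

Let $u_\theta=(\cos\theta,\sin\theta)$. The *flat value* $F_Q(\theta)$ is $\operatorname{dev}_Q$ of the function $p\mapsto\langle p,u_\theta\rangle$. For $o\in\mathcal P$, the *radial value* $G(o)$ is $\operatorname{dev}_{\mathcal P}$ of $p\mapsto\|op\|$. We abbreviate $F=F_{\mathcal P}$. If the coordinates of $z$ are medians of the coordinates of $\mathcal P$, then
$$F(0)+F(\pi/2)\ge\sum_{p\in\mathcal P}\|zp\|.\tag{2}$$

A *cell system* is a family of pairwise disjoint compact convex sets $C$, each with a direction $\theta_C$. Its *value* is $\sum_C F_{\mathcal P\cap C}(\theta_C)$.

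## 2 Breaking the barrier

The algorithm $\texttt{AlgSplit}$ applies Lemma 4 to $\mathcal P$ with two kinds of functions.

- The directions in which two points have the same projection cut the circle of directions into $O(n^2)$ intervals. We use one linear function from each interval.
- For each $o\in\mathcal P$, we use the distance from $o$.

It returns the longest of these matchings and takes $O(n^5)$ time. Let $\mathrm{ALG}$ be the length of the output. The split is the same throughout each open interval, and $F$ is continuous. Hence
$$\mathrm{ALG}\ge F(\theta)\ \text{ for all }\theta,\qquad \mathrm{ALG}\ge G(o)\ \text{ for all }o\in\mathcal P.$$

We begin with the bound of Alon et al., keeping a term that they do not need. For an edge $e$, let $\alpha_e\in\mathbb R/\pi\mathbb Z$ be its direction. Let $d_e(\theta)$ be the term $d_e$ of (1) for the projection in direction $\theta$ and its smallest median. Expectations are over a uniformly random $\theta$.

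**Proposition 5.** *For every matching $M$ on $\mathcal P$ and every $\theta$,*
$$\mathrm{ALG}\ge\sum_{e\in M}\|e\|\,|\cos(\theta-\alpha_e)|,\qquad\text{and}\qquad \mathrm{ALG}\ge\frac2\pi|M|+2\sum_{e\in M}\mathbf E[d_e(\theta)].$$

*Proof.* Apply (1) to $F(\theta)$. For the second bound, take expectations and use $\mathbf E|\cos\theta|=2/\pi$. ∎

The additional candidates cannot raise the factor very far.

**Lemma 6.** *The approximation factor of $\texttt{AlgSplit}$ is at most $2/3$.*

*Proof.* Take an equilateral triangle of side $1$ and an even number $m$. Near each corner, put $m$ points on a very short arc of the circumcircle. Match half of each cluster to each of the other two clusters in nested fashion. This gives a plane matching of length about $3m/2$.

Given any split into halves, match within the clusters as far as possible. The three signed surpluses sum to zero and have absolute value at most $m$, so at most $m$ pairs remain. Thus the shortest matching between the halves has length at most about $m$. ∎

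*Proof of Theorem 1.* We give the argument using four lemmas, which are proved afterwards. Suppose the theorem fails for $\texttt{AlgSplit}$. By Proposition 5, there are sets $\mathcal P_k$ of $2m_k$ points and plane matchings $M_k$ with
$$\mathrm{ALG}_k/|M_k|\to 2/\pi\qquad\text{and}\qquad \mathrm{ALG}_k\le0.7\,|M_k|.$$
By Lemma 7, we may translate and scale each $\mathcal P_k$ so that it contains the origin, at least $m_k+1$ of its points lie in the unit disk, and
$$m_k/4\ \le\ |M_k|\ \le\sum_{p\in\mathcal P_k}\|p\|\ \le\ 7m_k.\tag{3}$$

Regard a segment as a pair of endpoints, that is, as a point of $\mathbb R^4$. Call it *proper* if its endpoints differ. Define measures on segments and on directions by
$$\mu_k=\frac1{m_k}\sum_{e\in M_k}\delta_e,\qquad \nu_k=\frac1{m_k}\sum_{e\in M_k}\|e\|\,\delta_{\alpha_e}.$$
By (3), the masses of these measures and the first moments of the $\mu_k$ are bounded. By Prokhorov's theorem, we may pass to a subsequence along which $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly. The mass of $\nu$ is $\Lambda=\lim|M_k|/m_k\ge1/4$. Since both bounds in Proposition 5 are nearly tight, we can describe $\mu$:

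1. The proper segments of any fixed direction have $\mu$-measure zero (Lemma 8).
2. Any two segments in the support of $\mu$ intersect, but they do not cross (Lemma 9).
3. If the proper segments have positive measure, then almost all of them have a common endpoint $z$ (Lemma 10).

In the situation of item 3, $z$ is an endpoint of a segment in the support, so there are points $o_k\in\mathcal P_k$ with $o_k\to z$. If the proper segments have measure zero, let $z$ and all $o_k$ be the origin. In both cases, the continuous function
$$\omega(pq)=\|pq\|-\bigl|\,\|zp\|-\|zq\|\,\bigr|\ \ge0$$
vanishes $\mu$-almost everywhere.

We now bound $G(o_k)$. Let $t$ be the smallest median of the distances from $o_k$. More than half of the points lie in the unit disk, so $t\le B:=2+\|z\|$ for large $k$. In the middle expression of (1), an edge $pq$ contributes at least
$$\|o_kp\|+\|o_kq\|-2t\ge\|pq\|-2B,$$
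and also at least
$$\bigl|\,\|o_kp\|-\|o_kq\|\,\bigr|\ge\|pq\|-\omega(pq)-2\|o_kz\|.$$
Therefore
$$\frac{\mathrm{ALG}_k}{m_k}\ge\frac{G(o_k)}{m_k}\ge\frac{|M_k|}{m_k}-\int\min\{\omega,2B\}\,d\mu_k-2\|o_kz\|.$$
The integrand is bounded and continuous, so the right-hand side tends to $\Lambda$. The left-hand side tends to $2\Lambda/\pi$. This contradicts $\Lambda>0$. ∎

We now prove the four lemmas, with the notation introduced above.

**Lemma 7.** *Let $|\mathcal P|=2m$, and let $M$ be a matching with $\mathrm{ALG}\le0.7|M|$. After a translation and a scaling, $\mathcal P$ contains the origin, has at least $m+1$ points in the unit disk, and satisfies (3).*

*Proof.* Take a smallest disk that is centered at a point $o\in\mathcal P$ and contains at least $m+1$ points. Make it the unit disk. Then $1$ is a median of the distances from $o$, so
$$|M|\le\sum_p\|p\|\le G(o)+2m\le0.7|M|+2m.$$
Hence $|M|\le20m/3$ and $\sum_p\|p\|\le20m/3\le 7m$.

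By minimality, an open disk of radius $1/2$ contains at most $m$ points. So the right-hand side of (2) is at least $m/2$, and $|M|\ge\mathrm{ALG}\ge m/4$. ∎

**Lemma 8.** *For every $\alpha$, the proper segments of direction $\alpha$ have $\mu$-measure zero.*

*Proof.* Let $h(\theta)=\int|\cos(\theta-\beta)|\,d\nu(\beta)$. The first bound of Proposition 5 gives $h\le2\Lambda/\pi$ everywhere. Since $h$ is continuous with average $2\Lambda/\pi$, it is constant.

For all $x$ and $s$, we have
$$|\cos(x+s)|+|\cos(x-s)|\ge2|\cos x\cos s|\ge2|\cos x|-s^2,$$
and for $x=\pi/2$ the left-hand side equals $2|\sin s|$. With $\theta=\alpha+\pi/2$, this gives
$$0=h(\theta+s)+h(\theta-s)-2h(\theta)\ge2\nu(\{\alpha\})\,|\sin s|-\Lambda s^2.$$
Letting $s\to0$ shows that $\nu(\{\alpha\})=0$.

Let $\psi$ be a continuous function from directions to $[0,1]$. The function $e\mapsto\min\{\|e\|,1\}\,\psi(\alpha_e)$, extended by zero, is bounded and continuous on $\mathbb R^4$. Its $\mu_k$-integral is at most $\int\psi\,d\nu_k$, so its $\mu$-integral is at most $\int\psi\,d\nu$. Now let $\psi$ decrease to the indicator function of $\alpha$. ∎

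**Lemma 9.** *Any two segments in the support of $\mu$ intersect, and they do not cross.*

*Proof.* For segments $e$ and $f$, let $g(e,f)$ be the expected distance between their projections in direction $\theta$. The function $g$ is continuous. If $e$ and $f$ are disjoint, then an open set of directions separates them, so $g(e,f)>0$.

For $e,f\in M_k$, we have $g(e,f)\le\mathbf E[d_e(\theta)]+\mathbf E[d_f(\theta)]$. By Proposition 5,
$$\iint g\,d\mu_k\,d\mu_k\le\frac2{m_k}\sum_{e\in M_k}\mathbf E[d_e(\theta)]\le\frac{\mathrm{ALG}_k-\frac2\pi|M_k|}{m_k}\longrightarrow0.$$
Thus $\iint\min\{g,1\}\,d\mu\,d\mu=0$, and $g$ vanishes on all pairs from the support.

Suppose two segments of the support cross. Crossing is stable under small perturbations, and each neighborhood of either segment contains an edge of $M_k$ for all large $k$. So $M_k$ would not be plane. ∎

**Lemma 10.** *If the proper segments have measure $a>0$, then almost all of them have a common endpoint.*

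*Proof.* Let $S_z$ be the set of proper segments that contain the point $z$. Call $z$ *heavy* if $\mu(S_z)>0$. For $z\ne z'$, all segments in $S_z\cap S_{z'}$ have the same direction, so they form a null set by Lemma 8. Hence there are countably many heavy points, and $\sum_z\mu(S_z)\le a$.

By Lemma 8, almost every pair $(e,f)$ of proper segments is not parallel. By Lemma 9, an endpoint of one then lies on the other. For fixed $e$, the segments that contain a non-heavy endpoint of $e$ form a null set. By Fubini's theorem and symmetry, almost every pair thus shares a heavy point. Therefore
$$a^2\le\sum_z\mu(S_z)^2\le a\cdot\max_z\mu(S_z),$$
and some $z$ has $\mu(S_z)=a$.

If the segments with $z$ in their interior had positive measure, then the support would contain two of them with different directions. These would cross, contrary to Lemma 9. ∎

## 3 An approximation scheme for diffuse point sets

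Throughout this section, $\mathcal P$ is $\kappa$-diffuse and $s=n^{-1/4}$. Note that $\kappa\ge1$. All constants in $O(\cdot)$ are absolute.

We first record how diffuseness is used. Let $X^s$ be the $s$-neighborhood of a set $X$. Integrating the number of points of $\mathcal P\cap X$ within distance $s$ of $z$ over all $z\in X^s$ gives
$$|\mathcal P\cap X|\le\frac{\kappa n}{\pi}\operatorname{area}(X^s).$$
Convex subsets of a fixed disk have bounded perimeter, so we obtain:

- **(D1)** A convex set $X$ contains $O(\kappa n(\operatorname{area}X+s))$ points of $\mathcal P$.
- **(D2)** If $X$ is a convex subset of the disk of radius $3$ about the origin and $0\le r\le1$, then $O(\kappa n(r+s))$ points lie within distance $r$ of its boundary.

Also, deleting one point from a subset of $\mathcal P$ lowers a flat value by at most $2$.

*Proof of Theorem 2.* Fix a parameter $\lambda\le1/8$, and let $k=k(\lambda)$ be the bound from Lemma 12. If $s>\lambda/k$ or $s>1/\sqrt{2\kappa}$, then $n$ is bounded in terms of $\lambda$ and $\kappa$, and we use exhaustive search.

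Otherwise, we enumerate all systems of at most $k$ cells of the following form. Each cell is the convex hull of some points of the square grid of spacing $\lambda/k$ in the disk of radius $3$. Each direction is a multiple of $\lambda$ in $[0,\pi]$. The number of systems depends only on $\lambda$. We convert each into a plane perfect matching by Lemma 11 and return the longest.

By Lemma 12, some system of at most $k$ cells has value at least $\mathrm{OPT}-O(\kappa\lambda n)$. Replace each of its cells by the convex hull of the grid points in it. This loses only points within distance $2\lambda/k$ of a cell boundary, and by (D2) there are $O(\kappa\lambda n)$ of them in total. Rounding the directions changes the value by at most $\lambda n$. Again by (D2), the number $h$ in Lemma 11 is $O(k\kappa ns)=O(\kappa\lambda n)$. So the output has length at least $\mathrm{OPT}-O(\kappa\lambda n)$.

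Finally, a disk of radius $1/\sqrt{2\kappa}$ contains at most $n/2$ points. By (2) and Lemma 4, $\mathrm{OPT}\ge n/(6\sqrt\kappa)$. It suffices to let $\lambda$ be a small constant times $\varepsilon\kappa^{-3/2}$. ∎

### 3.1 From cells to a perfect matching

Some points lie in no cell, and some cells may contain an odd number of points. We handle both by a parity argument on a convex subdivision, adapted from work on augmenting geometric graphs and on compatible matchings [1, 3].

**Lemma 11.** *Consider a cell system of value $V$. Let $h$ be the total number of vertices of the convex hulls of the sets $\mathcal P\cap C$. Given these sets, we can compute a plane perfect matching of length at least $V-2h$ in $O(n^3)$ time.*

*Proof.* Ignore the cells with at most two points, since all their points are counted in $h$. The other cells give disjoint convex polygons $K_1,\dots,K_q$. Choose axes so that all points have distinct $x$-coordinates. Let $v_i$ be the rightmost vertex of $K_i$, and number the polygons so that $v_1,v_2,\dots$ go from right to left. The *free space* is a large box minus the polygons.

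From each polygon vertex $v$, we draw a segment into the free space until it meets the box, a polygon, or an earlier segment. It points away from an interior point of the polygon, so both new angles at $v$ are less than $\pi$. We choose it to contain no point of $\mathcal P$ other than $v$. At the end, the free space is divided into convex regions.

We draw the segments at $v_1,\dots,v_q$ first, in this order. Each goes to the right and joins its polygon to something already attached to the box. The free space is then a single simply connected region. Every further segment splits one region in two.

Form a graph whose nodes are the regions. For each polygon vertex $v\notin\{v_1,\dots,v_q\}$, it has an edge between the regions that contain the two angles at $v$. Drawing a segment splits one node and joins the two parts by an edge. So the graph is a tree.

Now we assign the points. Each $K_i$ receives its interior points, and also $v_i$ if their number is odd. Otherwise $v_i$ goes to a region that contains it. The points outside the polygons go to the regions that contain them. The remaining points are the edges of the tree. Going from the leaves to a root, we assign each edge to one of its two ends so that every non-root region has an even number of points. Since $n$ is even, the root does too.

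Apply Lemma 4 in every region and every polygon, using the direction of the cell in each polygon. The polygons contribute at least $V-2h$. Two edges from different parts lie in convex sets with disjoint interiors, so they do not cross. ∎

### 3.2 From a plane matching to cells

The idea is that two long disjoint edges that come close to each other, away from their ends, are almost collinear. We gather such edges into thin trapezoids. The two averaging steps below are forms of the shifting technique [11].

**Lemma 12.** *For $\lambda\le1/8$, there is a bound $k=2^{O(\lambda^{-3}\log(1/\lambda))}$ with the following property. If $s\le\lambda/k$ and $M$ is a plane matching on $\mathcal P$, then some system of at most $k$ cells in the disk of radius $3$ has value at least $|M|-O(\kappa\lambda n)$.*

*Proof.* In a random direction, an edge $e$ has a projection shorter than $\lambda$ with probability at most $\lambda/\|e\|$. So we can choose the $x$-axis such that the edges of horizontal extent less than $\lambda$ have total length at most $\lambda n$. Discard them, and let $E$ be the set of remaining edges. For $e\in E$, let $\ell_e$ be the affine function whose graph contains $e$, and put
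$$D(e,f)=\max_{|x|\le1}|\ell_e(x)-\ell_f(x)|.$$

**Step 1: Extending the edges.** Let $\delta=\lambda^2$. An edge *covers* a grid point $x\in\delta\mathbb Z$ if its horizontal projection contains $[x-\delta,x+\delta]$.

For $t>0$, let $I_e(t)$ be the maximal interval with endpoints in $\delta\mathbb Z$ such that

- it contains all grid points covered by $e$, and
- each of its grid points is covered by some $f\in E$ with $D(e,f)\le t$.

This interval lies in $[-1,1]$ and grows with $t$. It contains the projection of $e$, except for at most $2\delta$ at each end. Its length is thus at least $\lambda-4\delta\ge\lambda/2$.

Consider the thresholds $t_j=\lambda^{11j+1}$ for $0\le j\le\lceil3/(\delta\lambda)\rceil$. For each $e$, the interval $I_e(t_j)$ changes at most $3/\delta$ times. So there are consecutive thresholds $T$ and $t=\lambda^{11}T$ such that all but $\lambda n$ edges satisfy $I_e(t)=I_e(T)$. Call these edges *stable*, and write $I_e$ for the common interval. We claim that any two stable edges $e,f$ satisfy the following.

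**(A)** If $I_e\cap I_f\ne\emptyset$ and $D(e,f)\le T-t$, then $I_e=I_f$.

**(B)** If $x\in I_e\cap I_f$, then $D(e,f)\le\frac6\delta\bigl(|\ell_e(x)-\ell_f(x)|+2t\bigr)$.

For (A), every grid point of $I_f$ is covered by an edge $f'$ with $D(f,f')\le t$, and hence $D(e,f')\le T$. By maximality, $I_f\subseteq I_e(T)=I_e$. The other inclusion is symmetric.

For (B), a grid point nearest to $x$ lies in both intervals. It is covered by edges $e'$ and $f'$ with $D(e,e')\le t$ and $D(f,f')\le t$. Both edges span $[x-\delta/2,x+\delta/2]$. Since $M$ is plane, they are equal or disjoint, so $g=\ell_{e'}-\ell_{f'}$ does not change sign on this interval. The slope of $g$ is therefore at most $2|g(x)|/\delta$ in absolute value, and $D(e',f')\le(1+4/\delta)|g(x)|$. Now (B) follows from
$$|g(x)|\le|\ell_e(x)-\ell_f(x)|+2t\qquad\text{and}\qquad D(e,f)\le D(e',f')+2t.$$

**Step 2: Forming the cells.** The *height* of a stable edge $e$ is the value of $\ell_e$ at the midpoint of $I_e$. Let $\tau=12t/\delta$ and $w=\tau/\lambda$. By averaging, there is an offset $y$ such that at most $\lambda n$ stable edges have their height in $y+w\mathbb Z+[0,\tau]$. Discard these edges.

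Put two of the remaining stable edges in the same *class* if they have the same interval $I$ and their heights lie in the same component of the complement of that set. The *cell* of a class is the convex hull of the graphs of its functions $\ell_e$ over $I$. It is a trapezoid with two vertical sides, possibly degenerate.

At either end of $I$, each $\ell_e$ is within $t$ of a point in the unit disk. So all cells lie in $[-1,1]\times[-2,2]$. The number of cells is at most $(3/\delta)^2(4/w+2)=2^{O(\lambda^{-3}\log(1/\lambda))}$. We let $k$ be this bound for the smallest possible $t$.

By (B), any two edges of one class satisfy
$$D(e,f)\le\tfrac6\delta(w+2t)\le W:=84\lambda^6T.$$
Hence every point of a cell is within vertical distance $W$ of every line of its class.

We check that the cells are disjoint. Take edges $e$ and $f$ from different classes.

- Suppose $I_e=I_f$. The heights differ by more than $\tau$, so $D(e,f)>\tau$. By (B), the two lines do not meet over $I_e$. This holds for all pairs from the two classes, so one class is strictly below the other at both ends of the interval. The trapezoids are disjoint.
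- Suppose $I_e\ne I_f$ and the cells share a point with abscissa $x$. Then $|\ell_e(x)-\ell_f(x)|\le2W$. By (B),
$$D(e,f)\le\tfrac6\delta(2W+2t)\le1020\lambda^4T\le T/4\le T-t,$$
which contradicts (A).

**Step 3: Counting the lost edges.** Consider a cell $C$ over $I=[a,b]$, with vertical sides of lengths $h_a$ and $h_b$. The *end zones* of $C$ are the convex hulls of the graphs of its lines over $[a-2\delta,a]$ and over $[b,b+2\delta]$. Every endpoint of an edge of the class lies in $C$ or in an end zone.

The slopes within the class differ by at most $(h_a+h_b)/(b-a)$, and $2\delta\le b-a$. So the vertical sides of an end zone have length at most $2(h_a+h_b)$. Its area is at most
$$4\delta(h_a+h_b)=\frac{8\delta\operatorname{area}C}{b-a}\le16\lambda\operatorname{area}C.$$
The cells are disjoint and have total area at most $8$. By (D1), the end zones contain $O(\kappa n(\lambda+ks))=O(\kappa\lambda n)$ points altogether. Discard the edges incident to these points.

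The discarded and unstable edges have total length $O(\kappa\lambda n)$. Every other edge lies in its cell. Give each cell the direction of one edge of its class. Slopes, and hence directions, within a class differ by at most $W\le\lambda$. By (1), the value of the system is at least $\cos\lambda$ times the length of the surviving edges. ∎

## 4 Few cells do not suffice in general

The construction has two flat fans whose edges alternate. A third bundle of edges prevents the fans from sharing a cell.

*Proof of Theorem 3.* Let $n=6m$, and let $\xi>0$ be very small in terms of $m$. Put
$$a=(0,0),\quad d=(3,0),\quad e=(\tfrac32,\xi),\quad f=(\tfrac32,-1),$$
$$b_i=(1,\,6\cdot9^i\xi),\quad c_i=(2,\,2\cdot9^i\xi)\qquad(1\le i\le m).$$
Over $[1,2]$, the heights of $ac_i$ lie in $9^i\xi\cdot[1,2]$, and those of $b_id$ lie in $9^i\xi\cdot[3,6]$. We obtain three properties:

1. The segments $ac_i$, $b_jd$, and $ef$ are pairwise disjoint, for all $i$ and $j$.
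2. The point $b_i$ is interior to the triangle $ac_ic_j$ whenever $j>i$.
3. The segments $ad$ and $ef$ cross.

Replace $a,d,e,f$ by tight clusters $A,D,E,H$ of $m$ points each, and let $B=\{b_i\}$ and $C=\{c_i\}$. Perturb the points into general position so that the three properties hold for all choices of points from the clusters. We may assume that the points of $A,B,C,D,E,H$ are within $10^{-6}$ of the *ideal positions*
$$(0,0),\quad(1,0),\quad(2,0),\quad(3,0),\quad(\tfrac32,0),\quad(\tfrac32,-1).$$
Shortest perfect matchings of the types $AC$, $BD$, and $EH$ are plane, and by property 1 so is their union. Hence $\mathrm{OPT}\ge(5-6\cdot10^{-6})m$.

Now take any cell system. In each cell, pair the lower half of the points with the upper half, with respect to the direction of the cell. The value of the system is the sum of the projected lengths of these pairs. Using ideal positions instead changes it by at most $6\cdot10^{-6}m$.

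Let $y(p)$ be the distance from the ideal position of $p$ to $(\frac32,0)$, so that $\sum_py(p)=5m$. The *slack* of a pair $pq$ is $y(p)+y(q)$ minus its ideal projected length. The slack of an unpaired point $p$ is $y(p)$. All slacks are nonnegative, and the ideal value is $5m$ minus the total slack. We show that a total slack of at most $m/400$ requires at least $0.8m$ cells.

Call a pair *good* if its slack is less than $0.1$. A good pair either contains a point of $E$ or is *horizontal*, meaning of type $AC$, $AD$, $BC$, or $BD$. Indeed, every other type has slack at least $(3-\sqrt5)/2>0.38$. Each point outside $E$ that is in no good pair accounts for a slack of at least $0.05$. So there are at most $0.05m$ such points. Consequently, there are at least $0.95m$ good $EH$-pairs, and at most $0.05m$ points of $E$ are in other pairs.

Let $X_0$ be a cell with a good $EH$-pair. Its direction vector has a vertical component of absolute value above $0.9$. A good horizontal pair needs a horizontal component of absolute value above $0.9$, so $X_0$ has no such pair. By property 3, no other cell meets both $A$ and $D$. In particular, there is no good $AD$-pair.

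It follows that there are at least $0.9m$ good $AC$-pairs and at least $0.9m$ good $BD$-pairs. For at least $0.8m$ indices $i$, the point $c_i$ is thus in a good $AC$-pair and $b_i$ is in a good $BD$-pair.

For such an index, let $X\ne X_0$ be the cell of $c_i$. If $X$ contained some $c_j$ with $j>i$, then it would contain $b_i$ by property 2. It would then meet both $A$ and $D$, which is impossible. So these indices belong to at least $0.8m>n/8$ different cells.

Therefore, a system with at most $n/8$ cells has value at most
$$\bigl(5-\tfrac1{400}+6\cdot10^{-6}\bigr)m\le0.9996\cdot\mathrm{OPT}.\qquad\blacksquare$$

## 5 Conclusions

Several questions remain.

1. What is the exact approximation factor of $\texttt{AlgSplit}$? By Theorem 1 and Lemma 6, it lies in $(2/\pi,2/3]$. An explicit lower bound well above $2/\pi$ would be of interest.
2. Is there a polynomial-time approximation scheme for all point sets? By Theorem 3, the values of small cell systems cannot provide one.
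3. The construction for Theorem 3 uses exponentially spaced coordinates. On an integer grid of polynomial size, do polylogarithmically many cells always suffice?
4. Does Theorem 2 extend to Hamiltonian paths and cycles? Lemma 12 applies to the matchings formed by their alternate edges. What is missing is an analogue of Lemma 11.
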